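\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title[Radicals, blocks and identity elements]
{On radicals, blocks and identity elements of axial algebras
of Monster type $(\frac14,\frac1{32})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

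\begin{abstract}
We settle several structural questions on axial algebras for the fusion law of
the Monster Griess algebra, in characteristic zero. We show that every partially
ordered set is the set of blocks of a primitive axial algebra with this fusion
law and with zero axial radical. In particular, dominance of blocks need not be
symmetric and the Jacobson radical can be larger than the axial radical. We also
obtain a decomposable block. This answers three questions of Mamontov,
Shpectorov and Zhelyabin. The examples are built from a simple algebra of
dimension $17$ which has a positive definite Frobenius form but no identity
element.
\end{abstract}

\maketitle

\section{Introduction}

A commutative non-associative algebra is called an \emph{axial algebra} if it is
generated by semisimple idempotents, the \emph{axes}, whose eigenspaces multiply
according to a fixed fusion law. The basic example is the Griess algebra of the
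Moonshine vertex operator algebra (VOA) \cite{FLM}. Its axes are the halves of
the Ising vectors. They have eigenvalues $1,0,\frac14,\frac1{32}$, and each of
them defines an involutive automorphism \cite{Mi}. Sakuma \cite{Sa} determined
the algebras generated by two such axes. Ivanov \cite{Iv} turned the properties
used by Sakuma into the axioms of Majorana algebras, and Hall, Rehren and
Shpectorov \cite{HRS1,HRS2} extended this to arbitrary fusion laws.

The ideals of axial algebras were first studied by Khasraw, McInroy and
Shpectorov \cite{KMS}, who introduced the axial radical $R(A)$. Recently,
Mamontov, Shpectorov and Zhelyabin \cite{MSZ} compared it with the Jacobson
radical $J(A)$. For a primitive axial algebra with a Frobenius form, they proved
that $R(A)\subseteq J(A)\subseteq A^\perp$, with equality throughout if no
generating axis is singular. They also introduced the blocks of $A$, that is,
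the ideals generated by single axes, which are ordered by inclusion
(\emph{dominance}). For further work on radicals, see Rowen \cite{Ro}. The
following three questions of Mamontov, Shpectorov and Zhelyabin appear as
Problems 3.6, 3.8 and 3.9 in the list of Gorshkov and Shpectorov \cite{GS}.
\begin{enumerate}
\item Is $R(A)=J(A)$ for every primitive axial algebra?
\item Is every block indecomposable?
\item Can dominance be non-symmetric?
\end{enumerate}
Problems 3.13 and 3.14 of the same list ask for which classes of axial algebras
all simple algebras are unital, and to what extent a Frobenius form on a
non-unital algebra comes from a trace.

If the fusion law may be chosen freely, some of these questions have easy
answers. The algebra spanned by two idempotents $a,b$ with $ab=2b$ has $R(A)=0$
and $J(A)=\F b$. The two-dimensional algebra $3C(-1)^\times$ of \cite{HRS2} is
simple and has no identity. Examples of this kind do not exist in the case of
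main interest, namely Monster type $(\frac14,\frac1{32})$ in characteristic
zero. There two axes always generate one of the algebras on Sakuma's list
\cite{HRS1,FMS}, and all of these are unital and have a Frobenius form for which
the axes are non-singular.

In this article, we settle the questions for this fusion law. We construct a
simple algebra $T$ of dimension $17$, generated by four axes, which has no
identity element. Over $\R$, it has a positive definite Frobenius form, and this
form does not come from a trace (Theorem \ref{thm:T}). We then show that every
partially ordered set is the set of blocks of an algebra with $R(A)=0$, and that
$J(A)$ is the sum of the non-maximal blocks (Theorem \ref{thm:poset}). This
gives an algebra of dimension $36$ which answers (1) and (3). An algebra of
dimension $54$ answers (2) (Theorem \ref{thm:dec}).

The construction begins with the standard product on the weight two space of a
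VOA $V_L^+$ \cite{FLM} and the Ising vectors attached to lattice vectors of norm
$4$ \cite{DMZ,Mi,DLMN}. Two axes of type $2A$ generate a third idempotent, but
the axioms do not require it to be an axis of the whole algebra. We choose two
such idempotents so that their product can be changed without affecting the
fusion law of any generator. No VOA theory is needed in the proofs. We point out
that $T$ does not satisfy the Norton inequality, so we do not decide whether
every finite dimensional Majorana algebra is unital (see Remark
\ref{rem:norton}).

Section 2 contains the definitions and some facts about a Jordan algebra. In
Section 3, we describe a Griess algebra of dimension $16$ and its axes. In
Section 4, we modify its product to obtain $T$. In Section 5, we join copies of
$T$ along an arbitrary commutative algebra, determine all ideals of the result,
and answer the questions on radicals and blocks.

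\section{Preliminary}

Throughout, $\F$ is a field of characteristic zero and all algebras are
commutative algebras over $\F$. They need not be associative or unital. For
$a\in A$ and $\lambda\in\F$, we write $A_\lambda(a)=\{u\in A\mid au=\lambda u\}$.

\begin{df}\label{df:axis}
A nonzero idempotent $a\in A$ is an \emph{axis} if the following hold, where
$A_\lambda=A_\lambda(a)$ and $A_+(a)=\F a\oplus A_0\oplus A_{1/4}$.
\begin{enumerate}
\item[(A1)] $A=A_+(a)\oplus A_{1/32}$.
\item[(A2)] The linear map $\tau_a$ which is $1$ on $A_+(a)$ and $-1$ on
$A_{1/32}$ is an automorphism of $A$.
\item[(A3)] $A_0A_0\subseteq A_0$, $A_0A_{1/4}\subseteq A_{1/4}$ and
$A_{1/4}A_{1/4}\subseteq \F a\oplus A_0$.
\end{enumerate}
An \emph{algebra of Monster type} is an algebra $A$ together with a generating
set $X$ of axes.
\end{df}

Conditions (A1)--(A3) say precisely that $a$ is a primitive axis for the fusion
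law $\mathcal M(\frac14,\frac1{32})$. Note that (A3) only involves the
subalgebra $A_+(a)$.

\begin{rem}\label{rem:poly}
The Miyamoto involution $\tau_a$ is a polynomial in $\ad_a\colon u\mapsto au$.
Hence it preserves every ideal of $A$ and every subalgebra containing $a$.
\end{rem}

\begin{df}[\cite{KMS,MSZ,GS}]
Let $(A,X)$ be an algebra of Monster type.
\begin{enumerate}
\item The \emph{axial radical} $R(A)$ is the largest ideal containing no element
of $X$.
\item The \emph{Jacobson radical} $J(A)$ is the intersection of the maximal
ideals of $A$. It is $A$ if there are none.
\item The \emph{block} $I_a$ of an axis $a$ is the ideal generated by $a$. It is
\emph{decomposable} if it is a sum of proper ideals of the algebra $I_a$.
\item A \emph{Frobenius form} is a nonzero bilinear form with $(uv,w)=(u,vw)$.
Its radical is denoted by $A^\perp$. A \emph{trace} for the form is a linear map
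$t\colon A\to\F$ with $t(uv)=(u,v)$ for all $u,v\in A$.
\end{enumerate}
\end{df}

\subsection{A Jordan algebra}

\begin{nota}\label{nota:h}
Let $\h$ be the quadratic space with basis
$\Delta=\{\al_1,\al_2,\be_1,\be_2\}$ and Gram matrix
\[
\begin{pmatrix}
4&-2&0&-1\\ -2&4&1&0\\ 0&1&4&-2\\ -1&0&-2&4
\end{pmatrix}.
\]
This matrix is strictly diagonally dominant. Thus the form $\la\cdot,\cdot\ra$
is non-degenerate, and it is positive definite if $\F=\R$. Set
\[
\al_0=-\al_1-\al_2,\qquad \be_0=-\be_1-\be_2,\qquad
\Phi=\Delta\cup\{\al_0,\be_0\}.
\]
We call $\{\al_0,\al_1,\al_2\}$ and $\{\be_0,\be_1,\be_2\}$ the two
\emph{triples}. Every element of $\Phi$ has norm $4$, distinct elements of a
triple have inner product $-2$, and
\begin{equation}\label{eq:cross}
\la\al_i,\be_i\ra=0,\qquad \la\al_i,\be_j\ra=\pm1
\qquad (0\le i,j\le 2,\ i\ne j).
\end{equation}
We write $\al_i^*=\be_i$ and $\be_i^*=\al_i$.
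\end{nota}

Let $H$ be the Jordan algebra of self-adjoint endomorphisms of $\h$, with
product $x\circ y=\frac12(xy+yx)$ and identity $\iota$. It has dimension $10$.
For a non-singular vector $\ga$, let $p_\ga\in H$ be the orthogonal projection
onto $\F\ga$. Then $\tr(xp_\ga)=\la x\ga,\ga\ra/\la\ga,\ga\ra$, and so
\begin{equation}\label{eq:trpp}
\tr(p_\ga p_\de)=\frac{\la\ga,\de\ra^2}{16}\qquad\text{for }\ga,\de\in\Phi.
\end{equation}
Block matrices with respect to $\h=\F\ga\perp\ga^\perp$ give the Peirce
decomposition
\begin{equation}\label{eq:peirce}
H=\F p_\ga\oplus H_0(p_\ga)\oplus H_{1/2}(p_\ga).
\end{equation}
The first component of $x\in H$ is $\tr(xp_\ga)p_\ga$. Conjugation by the
reflection $r_\ga=\iota-2p_\ga$ is an automorphism of $H$. It is $1$ on the
first two summands and $-1$ on the third.

The next lemma is standard, but we include the proof.

\begin{lem}\label{lem:H}
The algebra $H$ is simple and is generated by $\{p_\ga\mid\ga\in\Delta\}$.
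\end{lem}

\begin{proof}
Let $K$ be an ideal and $0\ne x\in K$. Since $\F$ is infinite, there is a
non-singular $\ga$ with $\la x\ga,\ga\ra\ne0$. The ideal $K$ contains the
components of $x$ in \eqref{eq:peirce}, and so $p_\ga\in K$. The same argument
applied to $p_\ga$ gives $p_\de\in K$ for every non-singular $\de$ with
$\la\ga,\de\ra\ne0$. These $\de$ are Zariski dense in $\h$. Hence no nonzero
$y\in H$ satisfies $\tr(yp_\de)=0$ for all of them, and the $p_\de$ span $H$.
Thus $K=H$.

For $\xi,\eta\in\h$, define $[\xi,\eta]\in H$ by
$\zeta\mapsto\la\zeta,\xi\ra\eta+\la\zeta,\eta\ra\xi$. The elements $[\ga,\de]$
with $\ga,\de\in\Delta$ span $H$. For $\ga\in\Delta$, we have
$[\ga,\ga]=8p_\ga$ and
\[
8\,p_\ga\circ[\xi,\eta]=\la\ga,\xi\ra[\ga,\eta]+\la\ga,\eta\ra[\ga,\xi].
\]
Taking $\xi=\eta=\de\in\Delta$ shows that the subalgebra generated by the
$p_\ga$ contains $[\ga,\de]$ whenever $\la\ga,\de\ra\neq0$. The two remaining
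elements are
\[
[\al_1,\be_1]=-4\,p_{\al_1}\circ[\al_2,\be_1]\quad\text{and}\quad
[\al_2,\be_2]=-4\,p_{\al_2}\circ[\al_1,\be_2].\qedhere
\]
\end{proof}

\section{A Griess algebra of lattice type}

Up to normalization, the algebra in this section is a subalgebra of the Griess
algebra of $V_L^+$, where $L=\Z\Delta$ (cf.\ \cite{FLM,DLMN}). Its axes come from
the Ising vectors of \cite{DMZ,Mi}. We verify directly the facts that we need.

\begin{nota}\label{nota:C}
Let $C=H\oplus\bigoplus_{\ga\in\Phi}\F d_\ga$. We extend the product of $H$ to
$C$ by
\[
x\cdot d_\ga=\tr(xp_\ga)\,d_\ga,\qquad
d_\ga\cdot d_\de=
\begin{cases}
p_\ga&\text{if }\ga=\de,\\
\frac14d_\ep&\text{if }\{\ga,\de,\ep\}\text{ is a triple},\\
0&\text{if $\ga,\de$ lie in different triples},
\end{cases}
\]
where $x\in H$. Define a symmetric bilinear form by $(x,y)=2\tr(xy)$ for
$x,y\in H$ and $(d_\ga,d_\ga)=2$, with the seven summands mutually orthogonal.
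Finally, set
\[
a_\ga^\pm=\tfrac12(p_\ga\pm d_\ga)\qquad\text{for }\ga\in\Phi.
\]
\end{nota}

\begin{lem}\label{lem:formC}
The form $(\cdot,\cdot)$ is a Frobenius form on $C$, and
$(a_\ga^\pm,a_\ga^\pm)=1$.
\end{lem}

\begin{proof}
We show that $(u\cdot v,w)$ is symmetric in $u,v,w$. On $H$, it equals
$\tr(uvw+vuw)$, which is symmetric. The only other values which can be nonzero
are
\[
(x\cdot d_\ga,d_\ga)=2\tr(xp_\ga)=(d_\ga\cdot d_\ga,x)\quad\text{and}\quad
(d_\ga\cdot d_\de,d_\ep)=\tfrac12,
\]
where $x\in H$ and $\ga,\de,\ep$ is any ordering of a triple. Finally,
$(a_\ga^\pm,a_\ga^\pm)=\frac14(2+2)=1$.
\end{proof}

\begin{lem}\label{lem:axisC}
Let $\{\ga,\de,\ep\}$ be a triple, let $s=\pm1$, and let
$a=\frac12(p_\ga+sd_\ga)$. Then $a$ is an axis of $C$ with
\begin{equation}\label{eq:even}
C_+(a)=H\oplus\F d_\ga\oplus\F d_\de\oplus\F d_\ep\oplus\F d_{\ga^*}.
\end{equation}
The involution $\tau_a$ fixes $H$ pointwise and maps $d_\lambda$ to
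$(-1)^{\la\ga,\lambda\ra}d_\lambda$ for all $\lambda\in\Phi$.
\end{lem}

\begin{proof}
We have $p_\ga\cdot d_\ga=d_\ga$ and $d_\ga\cdot d_\ga=p_\ga$. Hence
$a\cdot a=a$ and $a\cdot(p_\ga-sd_\ga)=0$. The element $d_\ga$ annihilates
$H_0(p_\ga)$ and $H_{1/2}(p_\ga)$, so $a$ acts on these spaces by $0$ and
$\frac14$. Write the other triple as $\{\ga^*,\mu,\nu\}$. By \eqref{eq:cross}
and \eqref{eq:trpp},
\begin{gather*}
a\cdot d_\de=\tfrac18(d_\de+sd_\ep),\qquad
a\cdot d_\ep=\tfrac18(d_\ep+sd_\de),\\
a\cdot d_{\ga^*}=0,\qquad a\cdot d_\mu=\tfrac1{32}d_\mu,\qquad
a\cdot d_\nu=\tfrac1{32}d_\nu.
\end{gather*}
Therefore (A1) holds, with
\begin{align*}
C_0(a)&=\F(p_\ga-sd_\ga)\oplus H_0(p_\ga)\oplus\F(d_\de-sd_\ep)\oplus\F d_{\ga^*},\\
C_{1/4}(a)&=H_{1/2}(p_\ga)\oplus\F(d_\de+sd_\ep),\\
C_{1/32}(a)&=\F d_\mu\oplus\F d_\nu.
\end{align*}
This gives \eqref{eq:even} and the formula for $\tau_a$. Each triple has sum
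zero, so the product of the three signs $(-1)^{\la\ga,\lambda\ra}$ over a triple
is $1$. Hence $\tau_a$ is an automorphism, which is (A2).

Define a linear map $\sigma$ on $C_+(a)$ by
\[
x\mapsto r_\ga xr_\ga\ \ (x\in H),\quad d_\ga\mapsto d_\ga,\quad
d_{\ga^*}\mapsto d_{\ga^*},\quad d_\de\mapsto-sd_\ep,\quad d_\ep\mapsto-sd_\de.
\]
We have $r_\ga\de=\de+\ga=-\ep$ and $r_\ga\ga^*=\ga^*$. Thus $\sigma$
interchanges $p_\de$ and $p_\ep$ and fixes $p_\ga$ and $p_{\ga^*}$. It follows
that $\sigma$ respects the products $x\cdot d_\lambda$ and
$d_\lambda\cdot d_\lambda$ in $C_+(a)$. It also respects the products of two
distinct $d_\lambda$, because $s^2=1$. So $\sigma$ is an automorphism of
$C_+(a)$. It is $1$ on $\F a\oplus C_0(a)$ and $-1$ on $C_{1/4}(a)$. This proves
the last two inclusions of (A3), and also that
$C_0(a)\cdot C_0(a)\subseteq\F a\oplus C_0(a)$.

By Lemma \ref{lem:formC}, $a$ is orthogonal to $C_0(a)$, and
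$(a,u\cdot v)=(a\cdot u,v)=0$ for $u,v\in C_0(a)$. Since $(a,a)=1$, we conclude
that $u\cdot v\in C_0(a)$.
\end{proof}

\section{A simple algebra without identity}

From now on, we keep only the eight axes $a_\ga^\pm$ with $\ga\in\Delta$. None
of their Miyamoto involutions fixes both $d_{\al_0}$ and $d_{\be_0}$, and this
allows us to change the product of these two vectors.

\begin{nota}\label{nota:T}
Let $T=C\oplus\F m$. We keep all the products in Notation \ref{nota:C} except
$d_{\al_0}\cdot d_{\be_0}$, and we set
\begin{equation}\label{eq:T}
\begin{gathered}
d_{\al_0}\cdot d_{\be_0}=m,\qquad d_{\al_0}\cdot m=d_{\be_0},\qquad
d_{\be_0}\cdot m=d_{\al_0},\\
x\cdot m=\frac{\tr x}{16}\,m,\qquad d_\ga\cdot m=0,\qquad
m\cdot m=\frac1{16}\,\iota,
\end{gathered}
\end{equation}
for $x\in H$ and $\ga\in\Delta$. We extend the form by $(m,m)=2$ and $(m,C)=0$.
\end{nota}

\begin{lem}\label{lem:formT}
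The form $(\cdot,\cdot)$ is a non-degenerate Frobenius form on $T$. It is
positive definite if $\F=\R$.
\end{lem}

\begin{proof}
Since $m\perp C$, the values $(u\cdot v,w)$ with $u,v,w\in C$ are unchanged. The
new values which can be nonzero are
\begin{gather*}
(x\cdot m,m)=\tfrac18\tr x=(m\cdot m,x)\qquad(x\in H),\\
(d_{\al_0}\cdot d_{\be_0},m)=(d_{\al_0}\cdot m,d_{\be_0})
=(d_{\be_0}\cdot m,d_{\al_0})=2.
\end{gather*}
So $(u\cdot v,w)$ is symmetric. The remaining assertions hold because they hold
for the trace form on $H$.
\end{proof}

\begin{lem}\label{lem:axisT}
For $\ga\in\Delta$, the element $a=a_\ga^\pm$ is an axis of $T$. The involution
$\tau_a$ acts on $C$ as in Lemma \ref{lem:axisC} and maps $m$ to $-m$. Moreover,
$T_+(a)=C_+(a)$ as algebras.
\end{lem}

\begin{proof}
The action of $\ad_a$ on $C$ has not been changed, and
$a\cdot m=\frac1{32}m$ since $\tr p_\ga=1$. This gives (A1), the formula for
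$\tau_a$, and the equality of the subspaces $T_+(a)$ and $C_+(a)$.

Since $\ga\in\Delta$, one of $\la\ga,\al_0\ra$ and $\la\ga,\be_0\ra$ is $-2$ and
the other is $\pm1$, by \eqref{eq:cross}. Hence $\tau_a$ negates exactly two of
$d_{\al_0},d_{\be_0},m$ and fixes the third. It therefore respects the products
\eqref{eq:T}. It respects the other products by Lemma \ref{lem:axisC}, so (A2)
holds.

Only one of $d_{\al_0},d_{\be_0}$ occurs in \eqref{eq:even}. Thus the products
of $T$ and $C$ agree on $C_+(a)$, and (A3) follows from Lemma \ref{lem:axisC}.
\end{proof}

Let $G$ be the elementary abelian group generated by the four involutions
$\tau_\ga=\tau_{a_\ga^\pm}$, $\ga\in\Delta$. It fixes $H$ pointwise and acts on
the remaining basis vectors by the following signs.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
&d_{\al_0}&d_{\al_1}&d_{\al_2}&d_{\be_0}&d_{\be_1}&d_{\be_2}&m\\ \hline
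\tau_{\al_1}&+&+&+&-&+&-&-\\
\tau_{\al_2}&+&+&+&-&-&+&-\\
\tau_{\be_1}&-&+&-&+&+&+&-\\
\tau_{\be_2}&-&-&+&+&+&+&-
\end{array}
\end{equation}
The seven columns are distinct nontrivial characters of $G$.

\begin{thm}\label{thm:T}
The algebra $T$ is a simple algebra of Monster type of dimension $17$, generated
by the four axes $a_\ga^+$, $\ga\in\Delta$. Its Frobenius form has no trace, and
$T$ has no identity element.
\end{thm}

\begin{proof}
By Remark \ref{rem:poly} and \eqref{eq:table}, the subalgebra generated by the
$a_\ga^+$ also contains the $a_\ga^-$. Hence it contains $p_\ga$ and $d_\ga$ for
all $\ga\in\Delta$, and it contains $H$ by Lemma \ref{lem:H}. It also contains
\begin{equation}\label{eq:gen}
d_{\al_0}=4\,d_{\al_1}\cdot d_{\al_2},\qquad
d_{\be_0}=4\,d_{\be_1}\cdot d_{\be_2},\qquad m=d_{\al_0}\cdot d_{\be_0},
\end{equation}
so it is equal to $T$.

Let $K$ be a nonzero ideal. It is $G$-invariant by Remark \ref{rem:poly}. By
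\eqref{eq:table}, it contains $m$, some $d_\lambda$, or a nonzero element of
$H$. Since $d_{\al_0}\cdot m=d_{\be_0}$ and $d_\lambda\cdot d_\lambda=p_\lambda$,
we have $K\cap H\ne0$ in every case. Then $H\subseteq K$ by Lemma \ref{lem:H}.
Now $\iota\cdot d_\lambda=d_\lambda$ and $\iota\cdot m=\frac14m$ give $K=T$.

Suppose that $t$ is a trace. Since $16\,m\cdot m=\iota=\iota\cdot\iota$, we obtain
\[
32=16(m,m)=t(\iota)=(\iota,\iota)=8,
\]
which is absurd. If $T$ had an identity $u$, then $v\mapsto(u,v)$ would be a
trace.
\end{proof}

\begin{rem}\label{rem:norton}
Over $\R$, the algebra $T$ has a positive definite Frobenius form and is
generated by axes of length $1$. However, the Norton inequality
$(u\cdot u,v\cdot v)\ge(u\cdot v,u\cdot v)$ fails for $u=d_{\al_0}$ and
$v=d_{\be_0}$, where the two sides are $0$ and $2$. So $T$ is not a Majorana
algebra in the sense of \cite{Iv}. Note also that $a_{\al_0}^\pm$ and
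$a_{\be_0}^\pm$ are not axes of $T$. For example, $a_{\al_0}^\pm$ acts on
$\F d_{\be_0}\oplus\F m$ with determinant $-\frac14$.
\end{rem}

\section{Algebras with prescribed ideals}

All eight axes act on $m$ by $\frac1{32}$. Consequently, their fusion law
imposes only a parity condition on products involving $m$. We use this to join
copies of $T$.

\begin{nota}\label{nota:A}
Let $B$ be any commutative algebra with a fixed basis $\{e_i\mid i\in I\}$,
where $I$ is nonempty and may be infinite. For each $i\in I$, let
$T^i=C^i\oplus\F m_i$ be a copy of $T$. We denote the copies of $H$, $\iota$,
$d_\lambda$ and $G$ by $H^i$, $\iota_i$, $d^i_\lambda$ and $G_i$. On the space
\[
A(B)=B\oplus\bigoplus_{i\in I}T^i
\]
we define a commutative product as follows.
\begin{enumerate}
\item $B$ is a subalgebra.
\item Products within $T^i$ are those of $T$, except that
$m_i\cdot m_i=\frac1{16}\iota_i+e_i$.
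\item $T^i\cdot T^j=0$ for $i\ne j$.
\item $B\cdot C^j=0$ and $e_i\cdot m_j=\de_{ij}m_j$ for all $i,j$.
\end{enumerate}
Let $X_i\subset T^i$ be the copy of $\{a_\ga^\pm\mid\ga\in\Delta\}$, and let
$X=\bigcup_{i\in I}X_i$. We also set
\[
A^i=T^i\oplus\F e_i\quad\text{and}\quad A^S=\bigoplus_{i\in S}A^i
\quad\text{for }S\subseteq I.
\]
A subset $S$ is called \emph{closed} if $\{e_i\mid i\in S\}$ spans an ideal of
$B$.
\end{nota}

If $I$ is finite, then $\dim A(B)=18|I|$.

\begin{lem}\label{lem:axisA}
The pair $(A(B),X)$ is an algebra of Monster type.
\end{lem}

\begin{proof}
Write $A=A(B)$, let $a\in X_i$, and set $Z=B\oplus\bigoplus_{j\ne i}T^j$. Then
$Z$ is a subalgebra and $C^i\cdot Z=0$. In particular, $a\cdot Z=0$. On $T^i$,
the operator $\ad_a$ is the same as in $T$. So (A1) holds, and $\tau_a$ is the
map of Lemma \ref{lem:axisT} extended by the identity on $Z$.

This map respects the products
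\[
m_i\cdot m_i=\tfrac1{16}\iota_i+e_i\quad\text{and}\quad e_i\cdot m_i=m_i.
\]
Every other product in Notation \ref{nota:A} is zero, a product in $Z$, or a
product in the algebra $T$. Hence (A2) holds.

Finally, $A_+(a)=C^i_+(a)\oplus Z$ is a direct sum of two subalgebras which
annihilate each other, and $Z\subseteq A_0(a)$. Thus (A3) follows from Lemma
\ref{lem:axisT}.

By Lemma \ref{lem:H} and \eqref{eq:gen}, the subalgebra generated by $X_i$
contains $T^i$. It then contains $e_i=m_i\cdot m_i-\frac1{16}\iota_i$. Therefore
$X$ generates $A$.
\end{proof}

\begin{lem}\label{lem:component}
Let $K$ be an ideal of $A(B)$. If some $u\in K$ has a nonzero component in
$A^i$, then $A^i\subseteq K$.
\end{lem}

\begin{proof}
First we show that $K\cap H^i\ne0$. As in the proof of Theorem \ref{thm:T}, this
holds if $K$ contains $m_i$ or some $d^i_\lambda$. The group $G_i$ preserves $K$
and fixes $H^i$, $B$ and all $T^j$ with $j\ne i$ pointwise. So by
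\eqref{eq:table}, we are done if $m_i$ or some $d^i_\lambda$ has a nonzero
coefficient in $u$.

Otherwise, $u=x+ce_i+v$ with $x\in H^i$, $c\in\F$ and
$v\in A^{I\setminus\{i\}}$. If $x\neq0$, then $\iota_i\cdot u=x$ is a nonzero
element of $K\cap H^i$. If $x=0$, then $c\ne0$ and $m_i\cdot u=cm_i$, so that
$m_i\in K$.

Now $H^i\subseteq K$ by Lemma \ref{lem:H}. Multiplication by $\iota_i$ is
invertible on $T^i$, and hence $T^i\subseteq K$. Finally,
$e_i=m_i\cdot m_i-\frac1{16}\iota_i\in K$.
\end{proof}

\begin{thm}\label{thm:ideals}
The ideals of $A(B)$ are exactly the subspaces $A^S$ with $S\subseteq I$ closed.
In particular, $R(A(B))=0$, and the block of an axis in $X_i$ is $A^S$, where
$S$ is the smallest closed set containing $i$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:component}, every ideal has the form $A^S$. The definition of
the product gives
\[
T^i\cdot A(B)\subseteq A^i\quad\text{and}\quad e_i\cdot T^j\subseteq A^i
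\qquad\text{for all }i,j\in I.
\]
Therefore $A^S$ is an ideal if and only if $e_i\cdot B\subseteq A^S\cap B$ for
all $i\in S$, that is, if and only if $S$ is closed. Since $A^S$ contains $X_i$
for $i\in S$ and is disjoint from $X_i$ for $i\notin S$, the other assertions
follow.
\end{proof}

\subsection{Dominance and the Jacobson radical}
In the next theorem, the blocks are those of the generating axes $a\in X$.

\begin{thm}\label{thm:poset}
Let $P$ be a nonempty partially ordered set. There is an algebra $(A,X)$ of
Monster type with the following properties.
\begin{enumerate}
\item The blocks of $A$, ordered by inclusion, form a partially ordered set
isomorphic to $P$.
\item $R(A)=0$, while $J(A)$ is the sum of the non-maximal blocks.
\item If $P$ is finite, then $\dim A=18|P|$ and $A$ has a Frobenius form with
$A^\perp=J(A)$. This form is positive semidefinite if $\F=\R$.
\end{enumerate}
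\end{thm}

\begin{proof}
Let $B$ have the basis $\{e_i\mid i\in P\}$, with $e_ie_j=e_je_i=e_j$ if
$j\le i$ and $e_ie_j=0$ if $i$ and $j$ are incomparable. Set $A=A(B)$. A subset
$S\subseteq P$ is closed if and only if $j\le i\in S$ implies $j\in S$. By
Theorem \ref{thm:ideals}, $R(A)=0$ and the block of an axis in $X_i$ is
$A^{\{j\mid j\le i\}}$. This proves (1).

Let $S$ be a maximal proper closed subset and let $i\notin S$. Then
$\{j\mid j\not\ge i\}$ is a proper closed set containing $S$, so it equals $S$.
If $k>i$, then $k\notin S$, and the same argument gives $S=\{j\mid j\not\ge k\}$.
This set contains $i$, a contradiction. Hence $i$ is maximal and
$S=P\setminus\{i\}$. Conversely, $P\setminus\{i\}$ is closed for every maximal
element $i$. It follows that $J(A)=A^{P'}$, where $P'$ is the set of non-maximal
elements. This proves (2).

Now let $P$ be finite and let $i$ be maximal. The quotient
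$A/A^{P\setminus\{i\}}$ is isomorphic to $A(\F e)=T\oplus\F e$, where $e^2=e$.
Extend the form of $T$ to this algebra by $(e,e)=2$ and $(e,T)=0$. The values
$(u\cdot v,w)$ with $u,v,w\in T$ are those of Lemma \ref{lem:formT}. The only
other values which can be nonzero are
\[
(e\cdot m,m)=2=(m\cdot m,e)\quad\text{and}\quad(e\cdot e,e)=2.
\]
So we obtain a non-degenerate Frobenius form, which is positive definite if
$\F=\R$. The algebra $A/J(A)$ is a direct sum of copies of $A(\F e)$, one for
each maximal element of $P$. The pullback of the orthogonal sum of these forms
has the properties stated in (3).
\end{proof}

\begin{rem}
Let $P$ be a chain with two elements. Then $A$ has dimension $36$ and its only
ideals are $0\subset J(A)\subset A$. Both $J(A)$ and $A$ are blocks, so
dominance is not symmetric. Moreover, $J(A)$ is itself a simple algebra of
Monster type of dimension $18$, although $R(A)=0$. If $P$ has no maximal
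element, we even have $R(A)=0$ and $J(A)=A$.
\end{rem}

\subsection{A decomposable block}

\begin{thm}\label{thm:dec}
There is an algebra $A$ of Monster type of dimension $54$ with $R(A)=0$ which
has a block that is the direct sum of two simple algebras of Monster type.
\end{thm}

\begin{proof}
Let $B$ have the basis $e_1,e_2,e_3$, with $e_1e_2=e_2e_1=e_3$ and all other
products of basis vectors equal to zero. Set $A=A(B)$. The smallest closed set
containing $1$ is $\{1,3\}$. By Theorem \ref{thm:ideals}, $R(A)=0$ and
\[
I_a=A^1\oplus A^3\qquad\text{for }a\in X_1.
\]
Since $e_1^2=e_3^2=e_1e_3=0$, the subspaces $A^1$ and $A^3$ are subalgebras and
$A^1\cdot A^3=0$. Hence they are proper ideals of $I_a$. Each of them is
isomorphic to $A(\F e)$ with $e^2=0$, which is a simple algebra of Monster type
by Lemma \ref{lem:axisA} and Theorem \ref{thm:ideals}.
\end{proof}

\begin{thebibliography}{DLMN}

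\bibitem[DLMN]{DLMN} C. Dong, H. Li, G. Mason and S. P. Norton, Associative
subalgebras of the Griess algebra and related topics, in: \emph{The Monster and
Lie Algebras} (Columbus, 1996), de Gruyter, 1998, 27--42.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro
algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56},
Part 2 (1994), 295--316.

\bibitem[FMS]{FMS} C. Franchi, M. Mainardis and S. Shpectorov, $2$-generated
axial algebras of Monster type, arXiv:2101.10315.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[GS]{GS} I. Gorshkov and S. Shpectorov, Axial algebras: questions and
conjectures, arXiv:2606.30048.

\bibitem[HRS1]{HRS1} J. I. Hall, F. Rehren and S. Shpectorov, Universal axial
algebras and a theorem of Sakuma, \emph{J. Algebra} \textbf{421} (2015),
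394--424.

\bibitem[HRS2]{HRS2} J. I. Hall, F. Rehren and S. Shpectorov, Primitive axial
algebras of Jordan type, \emph{J. Algebra} \textbf{437} (2015), 79--115.

\bibitem[Iv]{Iv} A. A. Ivanov, \emph{The Monster Group and Majorana
Involutions}, Cambridge Tracts in Math. \textbf{176}, Cambridge University Press,
2009.

\bibitem[KMS]{KMS} S. M. S. Khasraw, J. McInroy and S. Shpectorov, On the
structure of axial algebras, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020),
2135--2156.

\bibitem[MSZ]{MSZ} A. Mamontov, S. Shpectorov and V. Zhelyabin, Radicals in
primitive axial algebras, arXiv:2602.11984.

\bibitem[Mi]{Mi} M. Miyamoto, Griess algebras and conformal vectors in vertex
operator algebras, \emph{J. Algebra} \textbf{179} (1996), 523--548.

\bibitem[Ro]{Ro} L. H. Rowen, The axial radical, arXiv:2611.29405.

\bibitem[Sa]{Sa} S. Sakuma, $6$-transposition property of $\tau$-involutions of
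vertex operator algebras, \emph{Int. Math. Res. Not.} (2007), Art. ID rnm030.

\end{thebibliography}

\end{document}
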